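\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.25cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\oom}{\overline\Omega}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf m}
\newcommand{\bb}{\mathbf b}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bV}{\mathbf V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H^{d-1}}
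\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sW}{\mathsf W}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Err}{Err}

\begin{document}

\title[Weak--Strong Uniqueness for a Two-Phase Flow]{Weak--Strong Uniqueness for a Sharp Interface Model for a Two-Phase Flow with Different Densities and Viscosities and Moving Contact Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes--Mullins--Sekerka system for two viscous incompressible fluids in a bounded domain of dimension two or three. We prove that the global varifold solutions of Abels and Poiatti coincide with a strong solution as long as one exists, and we give a H\"older stability estimate. The density and viscosity ratios are arbitrary, and the interface may meet the wall at any angle in $(0,\pi/2]$. The strong solution may have unbounded gradients at the moving contact line. The theorem holds in a larger class of weak solutions, in which the varifold need not be rectifiable. As a consequence, weak solutions of the Abels--Garcke--Gr\"un model with logarithmic potential and unmatched densities and viscosities converge to the strong solution of the sharp interface system, provided only that the initial data and their energies converge.
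\end{abstract}

\maketitle

\section{Introduction}

Let $\om\subset\R^d$, $d=2,3$, be a bounded smooth domain with inner unit normal $\bN$. It is filled by two fluids with densities $\rho_1,\rho_2>0$ and viscosities $\nu_1,\nu_2>0$. We write $\chi$ for the indicator function of the first fluid, $\rho=\rho_1\chi+\rho_2(1-\chi)$ and $\nu=\nu_1\chi+\nu_2(1-\chi)$. The interface $\Gamma(t)$ has unit normal $\bn$, pointing into the first fluid, normal velocity $V$ and mean curvature $H=-\Div_\Gamma\bn$. The Navier--Stokes--Mullins--Sekerka system for the velocity $\bv$, the pressure $\pi$ and the chemical potential $w$ is
\begin{equation}\label{NSMS}
\begin{aligned}
\partial_t(\rho\bv)+\Div(\bv\otimes\bM)-\Div(\nu D\bv)+\nabla\pi=0,\quad \Div\bv=0,\quad\Delta w&=0&&\text{in }\om\setminus\Gamma(t),\\
-[\![\nu D\bv]\!]\bn+[\![\pi]\!]\bn=H\bn,\quad V=\bv\cdot\bn-[\![\partial_{\bn}w]\!],\quad w&=H&&\text{on }\Gamma(t),\\
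\bv=0,\quad\partial_{\bN}w&=0&&\text{on }\pom,\\
\bn\cdot\bN&=\cos\gamma&&\text{on }\partial\Gamma(t).
\end{aligned}
\end{equation}
Here $\bv$ and $w$ are continuous across $\Gamma(t)$, $D\bv$ is the symmetric gradient, $\bM=\rho\bv-(\rho_1-\rho_2)\nabla w$ is the total mass flux, and $\gamma\in(0,\pi/2]$ is the contact angle. For $\gamma=\pi/2$, this is the formal limit as $\eps\to0$ of the diffuse interface model of Abels, Garcke and Gr\"un \cite{AGG},
\begin{equation}\label{AGG}
\begin{gathered}
\partial_t(\rho(\varphi)\bv)+\Div(\bv\otimes\bM)-\Div(\nu(\varphi)D\bv)+\nabla\pi=-\varphi\nabla w,\qquad\Div\bv=0,\\
\partial_t\varphi+\bv\cdot\nabla\varphi=\Delta w,\qquad w=-\eps\Delta\varphi+\eps^{-1}F'(\varphi),
\end{gathered}
\end{equation}
with $\bv=0$ and $\partial_\bN\varphi=\partial_\bN w=0$ on $\pom$.

For equal densities, global weak solutions of \eqref{NSMS} were found by Abels and R\"oger \cite{AR}, and local strong solutions by Abels and Wilke \cite{AW}. Strong solutions of related problems with ninety degree contact are constructed in \cite{ARW,RW}. Abels and Poiatti \cite{AP}, building on Hensel and Stinson \cite{HS}, obtained global varifold solutions of the full system that satisfy sharp energy inequalities. They single out weak--strong uniqueness as the expected benefit of their notion of solution and announce it as work in progress. We are not aware of a proof in the literature.

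The closest results concern other systems. Fischer and Hensel \cite{FH} proved weak--strong uniqueness for the two-phase Navier--Stokes equations without diffusion and without boundary contact. Hensel and Marveggio \cite{HM} added ninety degree contact when the viscosities are equal. Fischer, Hensel, Laux and Simon \cite{FHLS} treated the Mullins--Sekerka flow without a fluid, for strong solutions that stay away from $\pom$.

Concerning the limit $\eps\to0$, Abels and Lengeler \cite{AL}, following Chen \cite{Chen}, showed that subsequences converge to a very weak varifold solution when the potential is regular. Convergence to the classical flow is known for the Cahn--Hilliard equation, either for specially constructed data \cite{ABC} or under additional hypotheses on the solutions \cite{Le}. It is also known for the planar Stokes/Cahn--Hilliard system with specially constructed data \cite{AM}.

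We prove weak--strong uniqueness and stability for \eqref{NSMS} in dimensions two and three, for all densities, viscosities and angles $\gamma\in(0,\pi/2]$ (Theorem \ref{thm1}). Two features of the result deserve comment. First, for $\gamma<\pi/2$ a contact line cannot move if the solution is smooth up to it (Remark \ref{rem:corner}). We therefore allow the gradients of the strong solution to blow up there. Second, we need neither integrality nor rectifiability of the varifold. The theorem thus applies to limits of \eqref{AGG}, and it identifies them with the strong solution (Theorem \ref{thm2}). Like every weak--strong uniqueness statement, both theorems presuppose a strong solution. We do not construct one.

We now outline the proof. The interfaces are compared by a relative energy of the kind introduced in \cite{FH}, with the boundary condition on the calibration used in \cite{HL}. From \cite{FHLS} we take the splitting into good and bad times, and the use of a comparison potential that equals an extension of the strong curvature on the weak interface. In \cite{FHLS} the weak interface is shown to be a $C^1$ graph at good times. We avoid this step, which would require a regularity theory at the contact line. Instead we prove a lower density bound up to the wall, trap the weak interface between two Lipschitz graphs, and define the comparison potential by collapsing the region between them.

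The second difficulty comes from the jump of the viscosity. If the interfaces are at distance $\delta$, the squared difference of the velocity gradients has integral of order $\delta$, whereas the relative energy is of order $\delta^2$. In \cite{FH} this is repaired by a corrector for the velocity, which uses the smoothness of the strong solution. We use no corrector. We propagate the relative kinetic energy at the level $\delta$, and at the same time a dual norm of the momentum difference, squared, at the level $\delta^2$. (Dual norms are used for the diffuse model with variable viscosity in \cite{GMT}.) The two estimates close each other up to a logarithm. The link between them is a bound for the two-phase Stokes problem on thin strips around the interface. We obtain it by Savar\'e's translation method \cite{Sav}, which is insensitive to the corner.

\medskip
\textbf{Structure of the paper.} Section \ref{sec2} fixes notation and assumptions, and Section \ref{sec3} contains the definitions and the two theorems. Section \ref{sec4} collects the technical lemmas. The theorems are proved in Sections \ref{sec5} and \ref{sec6}. Appendix \ref{appA} contains a discrepancy estimate for singular potentials.

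\section{Functional setting and assumptions}\label{sec2}

The domain $\om$ is connected, and $\bN$ is extended smoothly to $\oom$ with $|\bN|\le1$. Integrals without a specified domain or measure are taken over $\om$ with respect to $\mathrm dx$, and $\int_\pom$ is taken with respect to $\cH$. We write $\|\cdot\|_p$ for the norm of $L^p(\om)$ and $\|\cdot\|=\|\cdot\|_2$. The closures of the space $\mathbf C^\infty_{c,\sigma}$ of solenoidal test fields in $L^2$ and $H^1$ are $\mathbf L^2_\sigma$ and $\bV$. On $\bV$ we use the inequalities of Korn, Poincar\'e and Hardy without comment. We set $(\nabla Y)_{ij}=\partial_jY_i$. A field $Y\in C^1(\oom;\R^d)$ is \emph{tangential} if $Y\cdot\bN=0$ on $\pom$. The embedding $H^1\hookrightarrow L^{6,2}$ and H\"older's inequality in Lorentz spaces \cite{ON} give
\begin{equation}\label{lorentz}
\|f_1f_2\|\le C\|f_1\|_{H^1}\|f_2\|_{L^{3,\infty}}.
\end{equation}

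\subsection{Measures and varifolds}
For $\chi\in BV(\om;\{0,1\})$ we write $\nabla\chi=\bn|\nabla\chi|$, denote the trace on $\pom$ again by $\chi$, and put
\[
E[\chi]=|\nabla\chi|(\om)+\cos\gamma\int_\pom\chi .
\]
Standard facts on $BV$ functions can be found in \cite{AFP,Maggi}. A \emph{generalized varifold} is a pair $(\lambda,M)$, where $\lambda$ is a finite nonnegative Radon measure on $\oom$ and $M$ is a Borel field of symmetric matrices with $M\ge0$ and $\tr M\le1$. An ordinary varifold yields such a pair: $\lambda$ is its mass measure and $M(x)$ is the average of $p\otimes p$ over the normals $p$ at $x$. Pairs with $\tr M<1$ may arise as phase field limits \cite{Chen}.

\subsection{Main assumptions}
\begin{enumerate}
\item[(\textbf{M0})] The constants $\rho_1,\rho_2,\nu_1,\nu_2$ are positive and $\gamma\in(0,\pi/2]$. The surface tension is $1$. A general value $c_0$ is reduced to this one by replacing $t$ and $\rho_i$ with $c_0t$ and $c_0\rho_i$, and dividing the velocity and the potentials by $c_0$.
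\item[(\textbf{M1})] (Only for Theorem \ref{thm2}.) We have $F\in C([z_-,z_+])\cap C^3((z_-,z_+))$ with $z_-<0<1<z_+$. The function $F$ is nonnegative, vanishes exactly at $0$ and $1$, and satisfies $\int_0^1\sqrt{2F}=1$. Moreover $F''>0$ on $(z_-,0]\cup[1,z_+)$ and $|F'|\to\infty$ at $z_\pm$. The density $\rho(z)=\rho_1z+\rho_2(1-z)$ is positive on $[z_-,z_+]$. The viscosity $\nu(z)$ is continuous and positive there, with $\nu(1)=\nu_1$ and $\nu(0)=\nu_2$.
\end{enumerate}
The logarithmic Flory--Huggins potential satisfies (\textbf{M1}) after an affine change of its argument and of its values.

\section{Main results}\label{sec3}

\begin{definition}[Weak solutions]\label{def:weak}
A weak solution on $[0,T]$ consists of
\[
\chi\in C([0,T];L^1(\om;\{0,1\})),\quad \bv\in C_w([0,T];\mathbf L^2_\sigma)\cap L^2(0,T;\bV),\quad u,w\in L^2(0,T;H^1(\om))
\]
and, for a.e.\ $t$, a generalized varifold $(\lambda_t,M_t)$ and a Borel function $g_t:\pom\to[0,1]$, with the following properties.
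\begin{enumerate}
\item (Evolution equations.) Put $\bM=\rho\bv-(\rho_1-\rho_2)\nabla u$. For all $f\in H^1(\om)$ and $\bphi\in\mathbf C^\infty_{c,\sigma}$, in the sense of distributions on $(0,T)$,
\begin{align}
\ddt\int\chi f&=\int(\chi\bv-\nabla u)\cdot\nabla f,\label{transport}\\
\ddt\int\rho\bv\cdot\bphi&=\int\big(\bv\cdot(\bM\cdot\nabla)\bphi-\nu D\bv:D\bphi-\chi\nabla w\cdot\bphi\big).\label{momentum}
\end{align}
\item (Compatibility and Gibbs--Thomson law.) For a.e.\ $t$ we have $\chi(t)\in BV(\om)$,
\begin{equation}\label{compat}
|\nabla\chi|\le\lambda\ \text{ on }\om,\qquad \cos\gamma\,(\chi-g)_+\cH\le\cos\gamma\,\lambda\ \text{ on }\pom,
\end{equation}
and, for every tangential $Y$,
\begin{equation}\label{GT}
\int_{\oom}(\Id-M):\nabla Y\dd\lambda+\cos\gamma\int_\pom g\Div_\pom Y=\int\chi\Div(wY).
\end{equation}
\item (Energy inequalities.) The function $\cE(t)=\lambda_t(\oom)+\cos\gamma\int_\pom g_t$ is measurable, and $\cE(0)$ is a given number with $E[\chi(0)]\le\cE(0)$. For $t_1=0$ and for a.e.\ $t_1>0$, and for a.e.\ $t_2>t_1$,
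\begin{align}
\cE(t_2)+\frac12\int_{t_1}^{t_2}\big(\|\nabla u\|^2+\|\nabla w\|^2\big)\dd t&\le\cE(t_1)+\int_{t_1}^{t_2}\!\!\int\chi\bv\cdot\nabla w\dd t,\label{en1}\\
\frac12\int\rho|\bv|^2\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\nu|D\bv|^2\dd t&\le-\int_{t_1}^{t_2}\!\!\int\chi\bv\cdot\nabla w\dd t.\label{en2}
\end{align}
\end{enumerate}
\end{definition}

\begin{remark}
Every varifold solution in the sense of \cite{AP} is a weak solution with $\cE(0)=E[\chi(0)]$. One takes for $(\lambda_t,M_t)$ the pair induced by its interior varifold $\mu_t^\om$, and for $g_t$ the density of its boundary varifold $\mu_t^\pom$. Conditions \eqref{compat}--\eqref{en2} are then contained in the definition given there. By \cite{AP}, weak solutions therefore exist globally for all data of finite energy in which both phases are present.
\end{remark}

We describe the strong interface by height functions. A \emph{chart} is a smooth embedding $\Xi:\Sigma\times[-R,R]\to\oom$ with $\Xi^{-1}(\pom)=\partial\Sigma\times[-R,R]$. Here $R>4$, and $\Sigma$ is a nonempty compact smooth $(d-1)$-manifold, which need not be connected and whose boundary may be empty. The coordinates are denoted by $(y,r)$. Given the interface $\Gamma(t)$, we set
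\[
\fd(x,t)=\min\{1,\dist(x,\partial\Gamma(t))\},\qquad\fd_0(x)=\min\{1,\dist(x,\pom)\}\le\fd(x,t).
\]
In particular $\fd\equiv1$ if there is no contact line.

\begin{definition}[Strong solutions]\label{def:strong}
A triple $(\bar\chi,\bar\bv,\bar w)$ with $\bar\chi\in C([0,T];L^1(\om;\{0,1\}))$ is a strong solution on $[0,T]$ if it satisfies \eqref{transport}--\eqref{momentum} with $u=w=\bar w$, and every time has a relative neighbourhood $I$ in $[0,T]$ on which the following holds, for some chart and some constants $C$ and $\beta\in[0,\frac12)$.
\begin{enumerate}
\item The interface of $\bar\chi(t)$ is $\Gamma(t)=\{r=\bar h(y,t)\}$, with $|\bar h|\le R-4$, and $\bar\chi=1_{\{r>\bar h\}}$ in the chart. The functions $\bar h$ and $\nabla\bar h$ belong to $C^1(\Sigma\times I)$. Away from $\partial\Sigma$, $\bar h(t)$ is $C^3$ and $|\nabla^3\bar h|\le C\fd_0^{-1/5}$.
\item We have $\bar w(t)\in C(\oom)\cap C^2(\om\setminus\Gamma(t))$ and $\bar\bv\in W^{1,\infty}(I;\mathbf L^2_\sigma)\cap L^\infty(I;\bV)$, and off $\Gamma(t)$
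\begin{equation}\label{weights}
|\nabla\bar w|\le C\fd^{-1/5},\qquad|\nabla^2\bar w|\le C\fd^{-6/5},\qquad|\nabla\bar\bv|+|\partial_t\bar\bv|\le C\fd^{-\beta}.
\end{equation}
\item We have $\bar w=H$ on $\Gamma(t)$ and $\bar\bn\cdot\bN=\cos\gamma$ on $\partial\Gamma(t)$, where $\bar\bn$ is the normal of $\Gamma(t)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:corner}
Solutions of \eqref{NSMS} that are smooth in the closure of each phase are strong solutions, but this smaller class would be inadequate. Suppose that $\bar w$ is $C^1$ in the closure of each phase. Then $[\![\nabla\bar w]\!]$ is parallel to $\bar\bn$, and on $\partial\Gamma$ it is orthogonal to $\bN$. Since $\bar\bv=0$ on $\pom$, it follows that $V\cos\gamma=0$ on $\partial\Gamma$. Thus for $\gamma<\pi/2$ the contact line is at rest. Formal expansions at a moving contact line suggest a term of size $\fd\log\fd$ in $\bar w$ and, if $\nu_1\ne\nu_2$, a term of size $\fd^{1-\beta}$ with $\beta<\frac12$ in $\bar\bv$. The bounds \eqref{weights} were chosen to admit both. These expansions serve only as motivation.
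\end{remark}

We measure the distance between a weak and a strong solution by
\[
\Err(t)=\|\chi(t)-\bar\chi(t)\|_1+\|\bv(t)-\bar\bv(t)\|+\big|\cE(t)-E[\bar\chi(t)]\big|.
\]

\begin{theorem}[Weak--strong uniqueness and stability]\label{thm1}
Let $d\in\{2,3\}$, assume \textup{(\textbf{M0})}, and let $(\bar\chi,\bar\bv,\bar w)$ be a strong solution on $[0,T]$. There are $C,\vartheta>0$, depending only on $\om$, the parameters and the strong solution, such that every weak solution with $\Err(0)\le1$ satisfies
\begin{equation}\label{stab}
\Err(t)\le C\Err(0)^{\vartheta}\qquad\text{for a.e.\ }t\in(0,T).
\end{equation}
If $\Err(0)=0$, then for a.e.\ $t\in(0,T)$
\[
\chi=\bar\chi,\quad\bv=\bar\bv,\quad w=\bar w,\quad\nabla u=\nabla\bar w,\quad\lambda=|\nabla\bar\chi|,\quad M=\bar\bn\otimes\bar\bn,\quad(g-\bar\chi)\cos\gamma=0.
\]
In particular, every varifold solution of \cite{AP} with the data of the strong solution coincides with it.
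\end{theorem}

For the second theorem put $e_\eps=\frac\eps2|\nabla\varphi_\eps|^2+\frac1\eps F(\varphi_\eps)$ and $E_\eps=\int e_\eps$. Weak solutions of \eqref{AGG} are understood as in \cite[Definition 3.3]{ADG}. Thus $\bv_\eps$ and $w_\eps$ have the regularity of Definition \ref{def:weak}, $\varphi_\eps\in C_w([0,T];H^1)\cap L^2(0,T;H^2)$ satisfies $\partial_\bN\varphi_\eps=0$, and $F'(\varphi_\eps)\in L^2(\om\times(0,T))$. Equations \eqref{transport}--\eqref{momentum} hold with $\varphi_\eps$ in place of $\chi$ and $u=w=w_\eps$, and the last equation of \eqref{AGG} holds a.e. Finally, the sum of \eqref{en1} and \eqref{en2} holds with $E_\eps$ in place of $\cE$. For the logarithmic potential such solutions exist globally \cite[Theorem 3.4]{ADG}.

\begin{theorem}[Sharp interface limit]\label{thm2}
Let $d\in\{2,3\}$ and $\gamma=\pi/2$, assume \textup{(\textbf{M0})--(\textbf{M1})}, and let $(\bar\chi,\bar\bv,\bar w)$ be a strong solution on $[0,T]$, with or without a contact line. Let $(\varphi_\eps,\bv_\eps,w_\eps)$ be weak solutions of \eqref{AGG} such that
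\[
\varphi_\eps(0)\to\bar\chi(0)\ \text{in }L^1,\qquad\bv_\eps(0)\to\bar\bv(0)\ \text{in }L^2,\qquad E_\eps(0)\to E[\bar\chi(0)].
\]
Then, as $\eps\to0$, we have $\varphi_\eps\to\bar\chi$ in $C([0,T];L^2)$, $\bv_\eps\to\bar\bv$ in $L^2(\om\times(0,T))$, $w_\eps\rightharpoonup\bar w$ in $L^2(0,T;H^1)$, and $e_\eps\dd x\dd t\rightharpoonup|\nabla\bar\chi(t)|\dd t$ as measures on $\oom\times[0,T]$.
\end{theorem}

\section{Technical lemmas}\label{sec4}

\subsection{Consequences of the Gibbs--Thomson law}
The monotonicity argument below goes back to Sch\"atzle \cite{Sch} in the interior; see \cite{GJ,HS} for boundary versions. The additional issue here is that the wetted wall carries mass, which has to be removed from the density ratio.

\begin{lemma}\label{lem:density}
Let $\chi\in BV(\om;\{0,1\})$, $(\lambda,M)$, $g$ and $w\in H^1(\om)$ satisfy \eqref{compat} and \eqref{GT}. Put $\hat\lambda=\lambda+\cos\gamma\,(g-\chi)_+\cH\llcorner\pom$ and $S=\supp|\nabla\chi|\subset\oom$.
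\begin{enumerate}
\item We have $M=\bn\otimes\bn$ at $|\nabla\chi|$-a.e.\ point.
\item If $\lambda(\oom)+\|w\|_{H^1}\le\Lambda$, there are $c,\ell_0>0$, depending only on $\Lambda,\om,\gamma$, such that
\begin{equation}\label{lower}
\hat\lambda(B_\ell(x))\ge c\,\ell^{d-1}\qquad\text{for all }x\in S,\ \ell\le\ell_0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $Y$ is supported in a ball of radius comparable to $\ell\le1$, with $|Y|\le C\ell$ and $|\nabla Y|\le C$. Since $H^1\hookrightarrow L^6$,
\begin{equation}\label{wsmall}
\Big|\int\chi\Div(wY)\Big|\le C\|w\|_{H^1}\ell^{d-1/2}.
\end{equation}

(1) Write $\lambda=a|\nabla\chi|+\lambda^s$ with $a\ge1$ and $\lambda^s\perp|\nabla\chi|$. At $|\nabla\chi|$-a.e.\ point $x$ of the reduced boundary, $a$ and $aM$ have a Lebesgue point and $\lambda^s(B_\ell(x))=o(\ell^{d-1})$. Insert $Y=\ell Y_0((\cdot-x)/\ell)$ with $Y_0\in C_c^1$ into \eqref{GT}, divide by $\ell^{d-1}$ and let $\ell\to0$. By \eqref{wsmall},
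\[
\int_{\bn(x)^\perp}(\Id-M(x)):\nabla Y_0\dd\cH=0 .
\]
Tangential derivatives of $Y_0$ integrate to zero, and the normal derivative is arbitrary. Hence $M\bn=\bn$. As $M\ge0$ and $\tr M\le1$, this gives $M=\bn\otimes\bn$.

(2) \emph{Step 1. Monotonicity.} Let $x_0\in\pom$. Choose smooth coordinates $x'$ that flatten $\pom$, vanish at $x_0$, and have an isometry as differential there. Let $\eta$ be smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\eta_\ell=\eta(|x'|/\ell)$. The field $Y=\eta_\ell(\nabla x')^{-1}x'$ is tangential, and with a unit vector $p=p(x)$,
\[
\nabla Y=\eta_\ell\,\Id-\ell\,\partial_\ell\eta_\ell\;p\otimes p+O(\ell)(\eta_\ell+\ell\,\partial_\ell\eta_\ell).
\]
Both $M$ and $\bN\otimes\bN$ are nonnegative with trace at most $1$, and $\partial_\ell\eta_\ell\ge0$. So \eqref{GT} and \eqref{wsmall} show that $I(\ell)=\int\eta_\ell\dd\lambda+\cos\gamma\int_\pom g\eta_\ell$ satisfies
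\[
(d-1)I-\ell I'\le C\ell(I+\ell I')+C\ell^{d-1/2}.
\]
Hence $e^{C\ell}\ell^{1-d}I+C\ell^{1/2}$ is nondecreasing for small $\ell$, and in particular $\ell^{1-d}I\le C$. Moreover $\ell^{1-d}\int_\pom\eta_\ell$ is constant up to $O(\ell)$. For $j\in\{0,1\}$ we conclude that
\begin{equation}\label{mono}
\Theta_j(\ell):=\ell^{1-d}\Big(\int\eta_\ell\dd\lambda+\cos\gamma\int_\pom(g-j)\eta_\ell\Big)\quad\text{satisfies}\quad\Theta_j(\ell')\le\Theta_j(\ell)+C\ell^{1/2}\quad(\ell'<\ell).
\end{equation}
The same computation applies to balls inside $\om$, with $x'$ a translation. At a point $x$ of the reduced boundary, $\lambda\ge|\nabla\chi|$ has lower density at least one. Therefore
\begin{equation}\label{interior}
\lambda(B_\ell(x))\ge c_1\ell^{d-1}\qquad\text{for }\ell\le\min\{\ell_0,\dist(x,\pom)\}.
\end{equation}

\emph{Step 2. Small density at the wall persists.} Put $U_\ell=\{|x'|<\ell\}\cap\oom$ and $\theta(\ell)=\ell^{1-d}\hat\lambda(U_\ell)$. Let $j_\ell$ be the value that $\chi$ takes on the larger part of $U_\ell$. The relative isoperimetric inequality and the divergence theorem for $|\chi-j_\ell|\eta_\ell\bN$ give
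\begin{equation}\label{iso}
\int_{U_\ell}|\chi-j_\ell|\le C\ell^d\theta(\ell)^{\frac d{d-1}},\qquad\int_\pom|\chi-j_\ell|\eta_\ell\le\int\eta_\ell\dd|\nabla\chi|+C\ell^{d-1}\theta(\ell)^{\frac d{d-1}}.
\end{equation}
Write $g-j_\ell=(g-\chi)_+-(\chi-g)_++(\chi-j_\ell)$ and use \eqref{compat}. If $\theta(\ell)\le1$, we obtain
\begin{equation}\label{twoside}
(1-\cos\gamma)2^{1-d}\theta(\ell/2)-C\theta(\ell)^{\frac d{d-1}}\le\Theta_{j_\ell}(\ell)\le C\theta(\ell).
\end{equation}
Fix a small $\theta_*>0$, and suppose that $\theta(\ell)$ and $\ell$ are much smaller than $\theta_*$. We claim that $\theta(2^{-i}\ell)\le\theta_*$ and $j_{2^{-i}\ell}=j_\ell$ for all $i\ge0$. If this holds for $i$, then \eqref{mono} and \eqref{twoside} give
\[
\theta(2^{-i-1}\ell)\le C\big(\theta(\ell)+\ell^{1/2}\big)+C\theta_*^{\frac d{d-1}}\le\theta_* .
\]
By the first bound in \eqref{iso}, the majority value does not change. This proves the claim.

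Now let $x$ be in the reduced boundary and close to $\pom$, and let $x_0$ be its projection onto $\pom$. By \eqref{interior}, $\theta\ge c_2>0$ at all scales between $4\dist(x,\pom)$ and $8\dist(x,\pom)$. Choosing $\theta_*<c_2$, we conclude that $\theta(\ell)\ge c$ for $4\dist(x,\pom)\le\ell\le\ell_0$. Together with \eqref{interior}, this gives \eqref{lower} on the reduced boundary, and hence on its closure $S$.
\end{proof}

\subsection{The calibration and the relative energy}
Until the last step of Section \ref{sec5} we assume that one chart covers $[0,T]$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\om$, the parameters and the strong solution. Bars refer to the strong solution. Put
\[
s=r-\bar h(y,t),\qquad\sigma=\min\{|s|,1\}\ \text{ in the chart},\qquad\sigma=1\ \text{ elsewhere}.
\]
On $\{|s|<2\}$ the coordinates $(y,s)$ are uniformly bi-Lipschitz. There $\fd_0$ is comparable to $\min\{1,\dist(y,\partial\Sigma)\}$, and $\fd$ is comparable to $\fd_0+\sigma$. Thus \eqref{weights} gives, uniformly in time,
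\begin{equation}\label{conseq}
\|\bar\bv\|_\infty+\|\nabla\bar\bv\|_4+\|\nabla\bar w\|_8+\sup_y\int_{-2}^2|\nabla\bar w(y,s)|^2\dd s\lesssim1,\qquad\int_{\{\sigma\le\tau\}}|\nabla\bar\bv|^2\lesssim\tau .
\end{equation}
Since $H^1$ functions have $L^4$ traces on the surfaces $\{s=\mathrm{const}\}$, we also have, for $\tau<1$,
\begin{equation}\label{stripH1}
\int_{\{\sigma\le\tau\}}\fd_0^{-7/10}|\bphi|\lesssim\tau\|\nabla\bphi\|\qquad(\bphi\in\bV).
\end{equation}
Let $X$ be the coordinate field $\partial_r$ multiplied by a cutoff in $r$ that takes values in $[0,1]$, equals $1$ for $|r|\le R-2$ and vanishes near $|r|=R$. It is a smooth tangential field on $\oom$. Set
\[
B=\partial_t\bar h\,X,\qquad\bb=B-\bar\bv,\qquad D_t=\partial_t+B\cdot\nabla,\qquad\cB_\chi(f)=-\int\chi\Div(f\bb).
\]
Then $B$ and $\Div\bb=\partial_t\bar h\Div X$ are uniformly $C^1$ in space, and $D_ts=0$ for $|s|\le2$. Since $\partial_t\bar\chi=-B\cdot\nabla\bar\chi$, equation \eqref{transport} for the strong solution reads
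\begin{equation}\label{strongw}
\int\nabla\bar w\cdot\nabla f=\cB_{\bar\chi}(f)\qquad(f\in H^1(\om)).
\end{equation}

\begin{lemma}\label{lem:xi}
There is $\xi\in C^1(\oom\times[0,T];\R^d)$ such that $\xi\cdot\bN=\cos\gamma$ on $\pom$, $\sigma^2\lesssim1-|\xi|\lesssim\sigma^2$, and $|\xi-\nabla s/|\nabla s||\lesssim\sigma$ for $|s|<2$. Moreover, with $\mathbf R=D_t\xi+(\nabla B)^T\xi$,
\begin{equation}\label{xi2}
\big|\nabla|\xi|^2\big|\lesssim\sigma,\qquad\big|D_t|\xi|^2\big|\lesssim\sigma^2,\qquad|\mathbf R-(\xi\cdot\nabla B\,\xi)\xi|\lesssim\sigma .
\end{equation}
The function $k=-\Div\xi$ equals $\bar w$ on $\Gamma(t)$. It satisfies $|\nabla k|\lesssim\fd_0^{-1/5}$ in $\om$, and $|\partial_rk|\lesssim1$, $|\nabla\partial_rk|\lesssim\fd_0^{-1/5}$ in the chart.
\end{lemma}

\begin{proof}
Define rotations $O(y,r)$ by $\partial_rO=(\partial_r\bN\otimes\bN-\bN\otimes\partial_r\bN)O$ and $O(y,0)=\Id$. For $y\in\partial\Sigma$ we have $|\bN|=1$, and hence $O(y,r)\bN(y,0)=\bN(y,r)$. Therefore the unit field
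\[
\xi^0(y,r,t)=O(y,r)\,O(y,\bar h)^T\,\bar\bn(y,\bar h,t)
\]
equals $\bar\bn$ on $\Gamma(t)$ and satisfies $\xi^0\cdot\bN=\cos\gamma$ on $\pom$. Let $\zeta=(1-s^2)_+^4$, extended by zero outside the chart, and put
\[
\xi=\zeta\xi^0+(1-\zeta)\cos\gamma\,\bN .
\]
Then $|\xi|\le1-(1-\zeta)(1-\cos\gamma)$, and $1-|\xi|^2$ is the product of $1-\zeta$ and a $C^1$ function. Since $\sigma^2\le1-\zeta\le4\sigma^2$ and $D_t\zeta=0$, this proves the bounds on $|\xi|$ and on its derivatives.

In the chart, $\xi$ is a $C^3$ function of $(y,r,\bar h,\nabla\bar h)$, and differentiating in $r$ costs no derivative of $\bar h$. This gives the bounds on $k$. It also shows that $\xi-\nabla s/|\nabla s|$ and $\mathbf R-(\xi\cdot\nabla B\,\xi)\xi$ are uniformly Lipschitz in $r$. Both vanish on $\Gamma(t)$. For the second field, note that $D_t\nabla s=-(\nabla B)^T\nabla s$ and that $D_t$ is tangent to the space-time interface. Finally, on $\Gamma(t)$ we have $\Div\xi=\Div_\Gamma\bar\bn+\frac12\partial_{\bar\bn}|\xi|^2=-H$.
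\end{proof}

For a weak solution we define the relative interface energy and the excess measure by
\[
\sE=\cE-\int\chi k,\qquad\fe=(1-\xi\cdot\bn)|\nabla\chi|+(\lambda-|\nabla\chi|)+\cos\gamma\,|g-\chi|\,\cH\llcorner\pom .
\]
The divergence theorem gives $\int\chi k=\int\xi\cdot\bn\dd|\nabla\chi|+\cos\gamma\int_\pom\chi$. In particular $\sE(0)\ge0$, and
\begin{equation}\label{EErr}
\sE=\cE-E[\bar\chi]-\int(\chi-\bar\chi)k .
\end{equation}

\begin{lemma}\label{lem:rel}
For a.e.\ $t$ we have
\begin{gather}
\fe(\oom)+\int\big(|\bn-\xi|^2+\sigma^2\big)\dd|\nabla\chi|\lesssim\sE,\label{coerc}\\
\Big|\int\partial_t\xi\cdot\bn\dd|\nabla\chi|-\int\chi\Div\big((w-k)B\big)\Big|\lesssim\sE.\label{dtxi}
\end{gather}
There is $\eps_0>0$ such that, if in addition $\|\chi-\bar\chi\|_1\le\eps_0$ and $\sE\le1$, then for all $f\in H^1(\om)$
\begin{gather}
\|\chi-\bar\chi\|_1\lesssim\sE^{1/2},\label{L1}\\
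\Big|\int\chi\Div\big((w-k)X\big)\Big|\lesssim\sE^{1/2},\qquad\|f\|_{H^1}\lesssim\|\nabla f\|+\Big|\int\chi\Div(fX)\Big|.\label{mean}
\end{gather}
In particular, in that case $\|w\|_{H^1}\lesssim1+\|\nabla w\|$.
\end{lemma}

\begin{proof}
By \eqref{compat},
\[
\sE\ge\int(1-\xi\cdot\bn)\dd|\nabla\chi|+(\lambda-|\nabla\chi|)(\om)+(1-\cos\gamma)\lambda(\pom)+\cos\gamma\int_\pom(g-\chi)_+ .
\]
Since $|\bn-\xi|^2+\sigma^2\lesssim1-\xi\cdot\bn$, a second use of \eqref{compat} gives \eqref{coerc}.

Let $Y$ be tangential. The field $\mathbf U=(Y\cdot\nabla)\xi+\xi\Div Y-(\xi\cdot\nabla)Y+kY$ is the divergence of the antisymmetric tensor $\xi\otimes Y-Y\otimes\xi$. Hence $\Div\mathbf U=0$, and on $\pom$
\[
\mathbf U\cdot\bN=\Div_\pom\big((\xi\cdot\bN)Y-(Y\cdot\bN)\xi\big)=\cos\gamma\Div_\pom Y .
\]
Approximating $\xi$ and $Y$ in $C^1$ by smooth fields, we obtain
\[
\int\mathbf U\cdot\bn\dd|\nabla\chi|+\cos\gamma\int_\pom\chi\Div_\pom Y=0 .
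\]
On the other hand, \eqref{GT}, Lemma \ref{lem:density}(1) and \eqref{coerc} give
\[
\int(\Div Y-\bn\cdot\nabla Y\bn)\dd|\nabla\chi|+\cos\gamma\int_\pom\chi\Div_\pom Y=\int\chi\Div(wY)+O(\|\nabla Y\|_\infty\sE).
\]
Subtracting the two identities yields
\begin{equation}\label{star}
-\int\chi\Div((w-k)Y)=\int\big[\bn\cdot(Y\cdot\nabla)\xi-(1-\xi\cdot\bn)\Div Y+\bn\cdot\nabla Y(\bn-\xi)\big]\dd|\nabla\chi|+O(\|\nabla Y\|_\infty\sE).
\end{equation}
Take $Y=B$ and use
\[
\bn\cdot D_t\xi+\bn\cdot\nabla B(\bn-\xi)=\tfrac12D_t|\xi|^2+\mathbf R\cdot(\bn-\xi)+(\bn-\xi)\cdot\nabla B(\bn-\xi).
\]
By \eqref{xi2} and the identity $\xi\cdot(\bn-\xi)=(1-|\xi|^2)-(1-\xi\cdot\bn)$, the right-hand side is $O(1-\xi\cdot\bn)$. This proves \eqref{dtxi}.

If $\sE\le1$, then $|\nabla\chi|(\om)\le\cE\lesssim1$. For $Y=X$ the integrand in \eqref{star} is $O(|\bn-\xi|+\sigma)$, which gives the first bound in \eqref{mean}. The second follows from Poincar\'e's inequality, because $\int\bar\chi\Div X=-\int_\Gamma X\cdot\bar\bn\le-c$, so that $\int\chi\Div X\le-c/2$ for small $\eps_0$.

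The set $\{\sigma>\frac12\}$ has finitely many components, which are Lipschitz domains uniformly in time. On each of them $\bar\chi$ is constant and, for small $\eps_0$, is the majority value of $\chi$. Poincar\'e's inequality in $BV$ gives $\int_{\{\sigma>1/2\}}|\chi-\bar\chi|\lesssim|\nabla\chi|(\{\sigma>\frac12\})\lesssim\sE$. On the remaining set we apply the inequality
\[
\int_0^1|f|\dd s\lesssim\int_0^1s\,|f'|+\int_{1/2}^1|f|\dd s
\]
to $f=\chi-\bar\chi$, along the $s$-lines on each side of $\Gamma$. Since $\int\sigma\dd|\nabla\chi|\lesssim\sE^{1/2}$, we obtain \eqref{L1}.
\end{proof}

\subsection{The two-phase Stokes problem}
Put $a_t(\bphi,\bphi')=\int\bar\nu(t)D\bphi:D\bphi'$.

\begin{lemma}\label{lem:stokes}
Let $\mathbf f\in L^2$, and let $\bpsi\in\bV$ solve $a_t(\bpsi,\bphi)=\int\mathbf f\cdot\bphi$ for all $\bphi\in\bV$. Then, for all $\tau>0$,
\begin{equation}\label{stokes}
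\frac{|\nu_1-\nu_2|}{\tau}\int_{\{\sigma\le\tau\}}|D\bpsi|^2+\|\nabla\bpsi\|_{L^{3,\infty}}^2\lesssim\|\mathbf f\|\,\|\nabla\bpsi\|.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\nabla\bpsi\|\lesssim\|\mathbf f\|$, so only small $\tau$ matter. Put $P^2=\|\mathbf f\|\|\nabla\bpsi\|$ and extend $\bpsi$ by zero. Let $Y\in C_c^\infty(\R^d;\R^d)$ satisfy $Y\cdot\bN\ge0$ on $\pom$. Its flow $\Phi_\tau$ maps $\oom$ into itself for $\tau\ge0$. The Piola transform $\bpsi_\tau$, defined by
\[
\bpsi_\tau\circ\Phi_\tau=(\det\nabla\Phi_\tau)^{-1}\nabla\Phi_\tau\,\bpsi,
\]
belongs to $\bV$. It satisfies $\|\bpsi_\tau-\bpsi\|\le C_Y\tau\|\nabla\bpsi\|$ and $(\nabla\bpsi_\tau)\circ\Phi_\tau=\nabla\bpsi+O(\tau)(|\bpsi|+|\nabla\bpsi|)$. By the equation,
\[
a_t(\bpsi_\tau-\bpsi,\bpsi_\tau-\bpsi)=a_t(\bpsi_\tau,\bpsi_\tau)-a_t(\bpsi,\bpsi)-2\int\mathbf f\cdot(\bpsi_\tau-\bpsi).
\]
A change of variables in the first term on the right gives
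\begin{equation}\label{savare}
a_t(\bpsi_\tau-\bpsi,\bpsi_\tau-\bpsi)+\int(\bar\nu-\bar\nu\circ\Phi_\tau)|D\bpsi|^2\le C_Y\tau P^2 .
\end{equation}
Suppose that $\nu_1>\nu_2$. The opposite case is symmetric, and if $\nu_1=\nu_2$ the first term in \eqref{stokes} is absent. Take for $Y$ an extension of $-X$. Then $\bar\nu-\bar\nu\circ\Phi_\tau=(\nu_1-\nu_2)1_{\{0<s<\tau\}}$, so both terms on the left of \eqref{savare} are nonnegative. This bounds $D\bpsi$ on $\{0<s<\tau\}$. Since $\Phi_\tau$ maps that set onto $\{-\tau<s<0\}$, the same bound holds for $D\bpsi_\tau$ on $\{-\tau<s<0\}$. By the first term of \eqref{savare}, it also holds for $D\bpsi$ there. This proves the strip estimate.

For general $Y$, the function $\bar\nu-\bar\nu\circ\Phi_\tau$ is supported in $\{\sigma\le C_Y\tau\}$. The strip estimate and \eqref{savare} therefore give $\|\nabla(\bpsi_\tau-\bpsi)\|^2\le C_Y\tau P^2$. Near any point of $\oom$ we can take $Y$ constant, equal to any member of a suitable basis of $\R^d$. (At a boundary point, choose a basis of inward vectors.) In that neighbourhood $\bpsi_\tau$ is a translate of $\bpsi$. By a partition of unity, $\nabla\bpsi$ has norm at most $CP$ in $B^{1/2}_{2,\infty}(\R^d)=(L^2,H^1)_{1/2,\infty}$. This space embeds into $(L^2,L^6)_{1/2,\infty}=L^{3,\infty}$; see \cite{BL}.
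\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

\subsection{Three evolution inequalities}
Adding \eqref{en1} and \eqref{en2} shows that $\cE$ and $\|\bv\|$ are bounded in terms of the data. Put $\be=\bv-\bar\bv$, and let $\bpsi(t)\in\bV$ be the solution in Lemma \ref{lem:stokes} with $\mathbf f=\rho\be$. Besides $\sE$ we use
\[
\sK=\frac12\int\rho|\be|^2,\qquad\sW=\frac12a_t(\bpsi,\bpsi)=\max_{\bphi\in\bV}\Big\{\int\rho\be\cdot\bphi-\frac12a_t(\bphi,\bphi)\Big\}.
\]
For $\bphi\in\bV$ define
\[
\cF(\bphi)=\int(\nu-\bar\nu)D\bar\bv:D\bphi+\int(\chi\nabla w-\bar\chi\nabla\bar w)\cdot\bphi+\int\big((\rho-\bar\rho)\partial_t\bar\bv+((\bM-\bar\bM)\cdot\nabla)\bar\bv\big)\cdot\bphi .
\]

\begin{proposition}\label{prop:evol}
For a.e.\ $t$ we have
\[
\sE(t)\le\sE(0)+\int_0^tI_0,\qquad\sK(t)\le\sK(0)+\int_0^tI_1,\qquad\sW(t)\le\sW(0)+\int_0^tI_2,
\]
where $I_0,I_1,I_2\in L^1(0,T)$ are given by
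\begin{align*}
I_0&=-\tfrac12\|\nabla u\|^2-\tfrac12\|\nabla w\|^2+\int\nabla u\cdot\nabla k+\cB_\chi(w-k)+\int\chi\be\cdot\nabla(w-k)+C\sE,\\
I_1&=-\int\nu|D\be|^2-\cF(\be),\\
I_2&=-\int\rho|\be|^2+\int\be\cdot(\bM\cdot\nabla)\bpsi-\int(\nu-\bar\nu)D\be:D\bpsi-\cF(\bpsi)+C\|\be\|\|\nabla\bpsi\|.
\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1. The interface.} Mollify $\xi$ in time, which preserves its boundary condition, and test \eqref{transport} with its divergence. Since $k\in L^\infty(0,T;H^1)$, $\xi\in C^1$ and $\partial_t\xi\cdot\bN=0$ on $\pom$, we obtain in the limit
\[
-\ddt\int\chi k=\int(\nabla u-\chi\bv)\cdot\nabla k-\int\partial_t\xi\cdot\bn\dd|\nabla\chi| .
\]
Adding \eqref{en1} and using \eqref{dtxi} gives the inequality for $\sE$.

\emph{Step 2. The kinetic energy.} By \eqref{transport} we have $\partial_t\rho+\Div\bM=0$, with zero normal flux. By density this equation can be tested with $\bar\bv\cdot\bphi$, where $\bphi\in\mathbf C^\infty_{c,\sigma}$, and with $\frac12|\bar\bv|^2$. Subtracting the first of these identities from \eqref{momentum} gives
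\begin{equation}\label{diff0}
\ddt\int\rho\be\cdot\bphi=\int\be\cdot(\bM\cdot\nabla)\bphi-\int\Big(\nu D\bv:D\bphi+\big(\chi\nabla w+\rho\,\partial_t\bar\bv+(\bM\cdot\nabla)\bar\bv\big)\cdot\bphi\Big).
\end{equation}
For the strong solution itself, \eqref{diff0} says that the last integral, written with bars throughout, vanishes. By \eqref{conseq} this remains true for all $\bphi\in\bV$. Therefore
\begin{equation}\label{diff}
\ddt\int\rho\be\cdot\bphi=\cG_t(\bphi):=\int\be\cdot(\bM\cdot\nabla)\bphi-\int\nu D\be:D\bphi-\cF(\bphi).
\end{equation}
Since $\bv\otimes\bM\in L^1(0,T;L^{3/2})$ and $\nabla\bar\bv\in L^\infty(0,T;L^4)$, equation \eqref{momentum} can also be tested with $\bar\bv$. We subtract the result from \eqref{en2} and add the continuity equation tested with $\frac12|\bar\bv|^2$. This bounds $\sK(t)-\sK(0)$ by the time integral of
\[
-\int\Big(\nu D\bv:D\be+\big(\chi\nabla w+\rho\,\partial_t\bar\bv+(\bM\cdot\nabla)\bar\bv\big)\cdot\be\Big).
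\]
By the strong equation tested with $\be$, this expression equals $I_1$.

\emph{Step 3. The dual norm.} By \eqref{lorentz}, $|\cG_t(\bphi)|\le\alpha(t)\|\nabla\bphi\|_{L^{3,\infty}}$ with some $\alpha\in L^1(0,T)$. Suppose that $\bphi_j\to\bphi$ in $\bV$ with gradients bounded in $L^{3,\infty}$. Then $\be\otimes\nabla\bphi_j\rightharpoonup\be\otimes\nabla\bphi$ in $L^2$, so $\cG_t(\bphi_j)\to\cG_t(\bphi)$ for a.e.\ $t$. Every $\bphi\in\bV$ with $\nabla\bphi\in L^{3,\infty}$ is such a limit of fields in $\mathbf C^\infty_{c,\sigma}$: apply a Piola transform along a strictly inward field, then mollify. Hence the time-integrated form of \eqref{diff} holds for all these $\bphi$.

The map $t\mapsto\rho\be$ is weakly continuous in $L^2$, and $t\mapsto\bar\nu$ is continuous in $L^1$. Thus $\bpsi\in C([0,T];\bV)$. By Lemma \ref{lem:stokes}, $\nabla\bpsi(t)$ is bounded in $L^{3,\infty}$. For $t_1<t_2$, use $\bpsi_2=\bpsi(t_2)$ as a competitor in the maximum defining $\sW(t_1)$. This gives
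\[
\sW(t_2)-\sW(t_1)\le\int_{t_1}^{t_2}\cG_t(\bpsi_2)\dd t+\frac12(a_{t_1}-a_{t_2})(\bpsi_2,\bpsi_2).
\]
The functions $\bar\nu(t_1)$ and $\bar\nu(t_2)$ differ only where $\sigma(\cdot,t_2)\lesssim t_2-t_1$. By \eqref{stokes}, the last term is at most $C(t_2-t_1)\|\be(t_2)\|\|\nabla\bpsi_2\|$. Now sum over partitions of $[0,t]$ with mesh tending to zero. We choose them so that the Riemann sums of the bounded measurable function $\|\be\|\|\nabla\bpsi\|$ converge to its integral, which is possible by averaging over shifts of a uniform grid. Dominated convergence then gives the claim, because $a_t(\bpsi,\be)=\int\rho|\be|^2$.
\end{proof}

\subsection{Good and bad times}
The main estimate concerns a fixed time.

\begin{proposition}\label{prop:key}
There are $\kappa\ge1$, $K>0$ and $\delta_*\in(0,1/e)$ with the following property. For a.e.\ $t$, if $0<\delta\le\delta_*$ and
\begin{equation}\label{boot}
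\sE\le\delta^2,\qquad\sW\le\delta^2,\qquad\sK\le\delta,\qquad\|\chi-\bar\chi\|_1\le\eps_0,
\end{equation}
then $I_1+\delta^{-1}(I_0+\kappa I_2)\le K\delta\log(1/\delta)$.
\end{proposition}

The proof occupies the rest of this subsection and the next three. We assume \eqref{boot}, write $L=\log(1/\delta)$, and decrease $\delta_*$ whenever necessary. By Lemma \ref{lem:rel},
\[
I_0\le-\tfrac12\|\nabla u\|^2-\tfrac12\|\nabla w\|^2+C(1+\|\nabla u\|+\|\nabla w\|).
\]
We can therefore fix $\Lambda_0$, depending only on the strong solution and the parameters, such that
\begin{equation}\label{bad}
I_0\le-\tfrac14\cD,\qquad\cD:=1+\|\nabla u\|^2+\|\nabla w\|^2,\qquad\text{whenever }\|\nabla w\|>\Lambda_0 .
\end{equation}
We call these times \emph{bad} and the others \emph{good}. At a good time $\lambda(\oom)+\|w\|_{H^1}\lesssim1$, so \eqref{lower} holds with fixed constants.

\subsection{The weak interface at a good time}
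Give $\Sigma$ a smooth metric that is a product near $\partial\Sigma$. Let $|y-y'|$ be the distance, truncated at $1$, and let $D_\ell(y)$ be its balls. Small balls have measure comparable to $\ell^{d-1}$ and satisfy Poincar\'e's inequality. The next lemma is a variant of the Lipschitz approximation for almost minimal sets \cite[Chapters 22--23]{Maggi}, with \eqref{lower} in place of minimality.

\begin{lemma}\label{lem:graphs}
There is a constant $C$ such that, with $\tau=C\delta\sqrt L$, the following holds at good times. There are $4$-Lipschitz functions $h^-\le h^+$ on $\Sigma$ and a set $G\subset\Sigma$ such that $S\subset\{h^-\le s\le h^+\}$, $\chi=\bar\chi$ on $\{\sigma>\tau\}$, and
\[
|h^\pm|\le\tau,\qquad h^-=h^+\text{ on }G,\qquad|\Sigma\setminus G|\lesssim\delta^2,\qquad\|\nabla h^\pm\|_{L^2(\Sigma)}\lesssim\delta .
\]
In the chart, $\chi=1$ on $\{s>h^+\}$ and $\chi=0$ on $\{s<h^-\}$.
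\end{lemma}

\begin{proof}
\emph{Step 1. Slicing.} We have $\hat\lambda\le|\nabla\chi|+\fe$, and $\hat\lambda\lesssim\fe$ on $\{\sigma\ge\frac14\}$. Since $\fe(\oom)\lesssim\delta^2$, \eqref{lower} forces $S\subset\{\sigma<\frac12\}$. By \eqref{L1}, $\chi=\bar\chi$ on $\{\sigma>\frac12\}$.

We now work in $\Sigma\times(-2,2)$ with the product metric, and write $D\chi=(D_y\chi,D_s\chi)$ for the derivative there. The measures $|D\chi|$ and $|\nabla\chi|$ are comparable. Since $|\bn-\nabla s/|\nabla s||^2\lesssim1-\xi\cdot\bn$, we have
\begin{equation}\label{flat}
|D\chi|-D_s\chi\lesssim\fe .
\end{equation}
Let $\fe'$ be the projection of $\fe\llcorner\{|s|<2\}$ onto $\Sigma$. Almost every slice $\chi(y,\cdot)$ passes from $0$ to $1$. By \eqref{flat}, the projection of $|D\chi|$ is therefore at most $\mathrm dy+C\fe'$. For the same reason, the set $\Sigma_0$ of slices with more than one jump satisfies $\mathrm dy\llcorner\Sigma_0\lesssim\fe'$.

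Put $h(y)=\int_{-2}^2(\bar\chi-\chi)\dd s$. Off $\Sigma_0$, this is the position of the jump. We have $\|h\|_{L^1}\lesssim\delta$, and $|Dh|$ is bounded by the projection of $|D_y\chi|$. By \eqref{flat} and the Cauchy--Schwarz inequality, for Borel sets $A\subset\Sigma$ and Borel functions $f\ge0$,
\begin{equation}\label{Dh}
\int_Af\dd|Dh|\lesssim\fe'(A)^{1/2}\Big(\int_Af^2\,(\mathrm dy+\mathrm d\fe')\Big)^{1/2}.
\end{equation}

\emph{Step 2. A height bound.} Let $h_{y,\ell}$ be the mean of $h$ on $D_{2\ell}(y)$. We claim that there are $\eta_0,\ell_1>0$ such that, for $\ell\le\ell_1$,
\begin{equation}\label{height}
\fe'(D_{2\ell}(y))\le\eta_0\ell^{d-1}\quad\Longrightarrow\quad|s'-h_{y,\ell}|\le2\ell\ \text{ for all }(y',s')\in S\text{ with }y'\in D_\ell(y).
\end{equation}
Suppose that $(y',s')$ violates the conclusion, and let $Q=D_\ell(y')\times(s'-\ell,s'+\ell)$. Each slice contributes at most $1$ to $D_s\chi(Q)$. A slice outside $\Sigma_0$ contributes only if $|h-h_{y,\ell}|>\ell$. Using \eqref{lower} and \eqref{flat}, then Poincar\'e's inequality and \eqref{Dh}, we find
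\[
\ell^{d-1}\lesssim\hat\lambda(Q)\lesssim D_s\chi(Q)+\eta_0\ell^{d-1}\lesssim|Dh|(D_{2\ell}(y))+\eta_0\ell^{d-1}\lesssim\eta_0^{1/2}\ell^{d-1}.
\]
This is impossible for small $\eta_0$.

For $\ell=C\delta$ with $C$ large, the hypothesis of \eqref{height} holds at every $y$. If $d=2$, then $\|h\|_\infty\lesssim\|h\|_{L^1}+|Dh|(\Sigma)\lesssim\delta$. If $d=3$, we sum Poincar\'e's inequality over dyadic scales and apply \eqref{Dh}, in the manner of \cite{BG}:
\[
|h_{y,\ell}|\lesssim\|h\|_{L^1}+\int_\Sigma\frac{\mathrm d|Dh|(y')}{\ell+|y-y'|}\lesssim\delta+\delta\Big(\log\frac1\ell+\frac{\delta^2}{\ell^2}\Big)^{1/2}\lesssim\delta\sqrt L .
\]
Hence $S\subset\{\sigma\le\tau\}$. Since $\chi$ is locally constant off $S$, it equals $\bar\chi$ on $\{\sigma>\tau\}$. For the same reason, every segment $\{y\}\times[-\tau,\tau]$ meets $S$.

\emph{Step 3. The two graphs.} Define
\[
h^+(y)=\max_{(y',s')\in S}\big(s'-4|y-y'|\big),\qquad h^-(y)=\min_{(y',s')\in S}\big(s'+4|y-y'|\big).
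\]
These functions are $4$-Lipschitz, satisfy $-\tau\le h^-\le h^+\le\tau$, and enclose $S$. The stated values of $\chi$ above and below them follow.

Let $G$ be the set of points $y$ at which the hypothesis of \eqref{height} holds for all $\ell\le\ell_1$. The weak type estimate for the maximal function gives $|\Sigma\setminus G|\lesssim\delta^2$. Let $y\in G$, and let $(y,s_0)$ and $(y',s')$ belong to $S$. Then $|s'-s_0|\le4|y-y'|$. This follows from \eqref{height} if $|y-y'|<\ell_1$, and from $2\tau\le\ell_1$ otherwise. Hence $h^+(y)=h^-(y)=s_0$.

It follows that $h=h^\pm$ a.e.\ on $G$, so the approximate gradients agree a.e.\ on $G$. The Lebesgue density $a$ of $\fe'$ is bounded on $G$. Applying \eqref{Dh} on small balls gives $|\nabla h^\pm|^2\lesssim a$ a.e.\ on $G$. Thus $\|\nabla h^\pm\|^2_{L^2}\lesssim\fe'(\Sigma)+|\Sigma\setminus G|\lesssim\delta^2$.
\end{proof}

\subsection{The comparison potential}

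\begin{lemma}\label{lem:comp}
At a good time there is a continuous function $\tilde w\in H^1(\om)$ with $\tilde w=k$ on $S$ such that, for all $z\in H^1(\om)$ and $\bphi\in\bV$,
\begin{gather}
\Big|\cB_\chi(z)-\int\nabla\tilde w\cdot\nabla z\Big|\lesssim\tau\|z\|_{H^1},\label{resid}\\
\|\nabla(\tilde w-\bar w)\|\lesssim\tau^{1/2},\qquad\int|\nabla(\tilde w-\bar w)|\,|\nabla\bar\bv|\,|\bphi|\lesssim\tau\|\nabla\bphi\|.\label{wdiff}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Put
\[
q=\eta(s)h^+(y),\qquad\hat q=\eta(s)\max\{h^-(y),\min\{s,h^+(y)\}\}.
\]
Define $\Psi(y,s)=(y,s-q)$ and $\hat\Psi(y,s)=(y,s-\hat q)$, and extend both maps by the identity. The map $\Psi$ is a bi-Lipschitz homeomorphism of $\oom$. In Euclidean coordinates,
\[
|\nabla\Psi-\Id|\lesssim\omega:=\big(\tau+|\nabla h^+(y)|\big)1_{\{|s|<2\}}.
\]
By \eqref{conseq} and Lemma \ref{lem:graphs},
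\begin{equation}\label{omega}
\|\omega\|+\|\omega\,(\nabla\bar w)\circ\Psi\|\lesssim\tau .
\end{equation}
The map $\hat\Psi$ collapses the gap $Q=\{h^-\le s\le h^+\}$ onto $\Gamma$. It is bi-Lipschitz on each side of $Q$, and it agrees with $\Psi$ over $G$. We define
\[
\tilde w=\bar w\circ\hat\Psi+k-k\circ\hat\Psi .
\]
Since $\bar w=k$ on $\Gamma$, we have $\tilde w=k$ on $Q$, and in particular on $S$.

\emph{Step 1. We claim that}
\begin{equation}\label{gradw}
\|\nabla\tilde w-(\nabla\bar w)\circ\Psi\|\lesssim\tau .
\end{equation}
Up to a null set, $Q\subset(\Sigma\setminus G)\times[-\tau,\tau]$. On $Q$ both fields are $O(\fd_0^{-1/5})$, and
\[
\int_Q\fd_0^{-2/5}\lesssim\tau|\Sigma\setminus G|^{3/5}\lesssim\tau\delta^{6/5}\lesssim\tau^2 .
\]
Outside $Q$ we write $k-k\circ\hat\Psi=\hat q\int_0^1\partial_rk(y,s-\theta\hat q)\dd\theta$. By Lemma \ref{lem:xi}, the gradient of this function is $O(|\nabla\hat q|+\tau\fd_0^{-1/5})$, which is $O(\tau)$ in $L^2$. Over $G$, the difference $\nabla(\bar w\circ\hat\Psi)-(\nabla\bar w)\circ\Psi$ is controlled by \eqref{omega}. Over $\Sigma\setminus G$, in the part of $\{|s|<2\}$ outside $Q$, each of these two fields has square integral $O(|\Sigma\setminus G|)$, by the bound on $s$-lines in \eqref{conseq}. This proves \eqref{gradw}.

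\emph{Step 2. Proof of \eqref{resid}.} Put $\chi'=\bar\chi\circ\Psi$. Test \eqref{strongw} with $z\circ\Psi^{-1}$ and change variables. This gives
\[
\Big|\int(\nabla\bar w)\circ\Psi\cdot\nabla z-\cB_{\chi'}(z)\Big|\lesssim\Big(\|\omega\,(\nabla\bar w)\circ\Psi\|+\|\omega\|+\|\bb\circ\Psi-\bb\|+\|(\Div\bb)\circ\Psi-\Div\bb\|\Big)\|z\|_{H^1}.
\]
The bracket is $O(\tau)$, by \eqref{omega} and because $|q|\le\tau$ while $\bb$ and $\Div\bb$ are bounded in $H^1$. The functions $\chi$ and $\chi'$ differ only on $Q$, and $|Q|\lesssim\tau\delta^2$. Hence $|\cB_\chi(z)-\cB_{\chi'}(z)|\lesssim\tau\|z\|_{H^1}$. Together with \eqref{gradw}, this proves \eqref{resid}.

\emph{Step 3. Proof of \eqref{wdiff}.} By \eqref{gradw} and \eqref{conseq}, we may replace $\nabla(\tilde w-\bar w)$ by $\mathbf g=(\nabla\bar w)\circ\Psi-\nabla\bar w$. On $\{\sigma\le2\tau\}$ we have $|\mathbf g|\lesssim\fd_0^{-1/5}$. Elsewhere, the $s$-segment from $x$ to $\Psi(x)$ does not meet $\Gamma$, and $\fd$ changes along it by at most a bounded factor. So $|\mathbf g|\lesssim\tau\fd^{-6/5}$ there. Since the contact line has codimension two, $\|\mathbf g\|^2\lesssim\tau+\tau^{8/5}$. Finally, $\frac15+\beta<\frac7{10}$, so \eqref{stripH1} and Hardy's inequality give
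\[
\int|\mathbf g||\nabla\bar\bv||\bphi|\lesssim\int_{\{\sigma\le2\tau\}}\fd_0^{-7/10}|\bphi|+\tau\|\fd^{-7/10}\|\,\|\bphi/\fd_0\|\lesssim\tau\|\nabla\bphi\|.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
At bad times, $\cD$ was defined in \eqref{bad}. At good times we put
\[
z=w-\tilde w,\qquad\cD=\|\nabla(u-\tilde w)\|^2+\|\nabla z\|^2 .
\]
Only the value of $\cD$ at the given time is used, so its measurability plays no role.

\subsubsection{The interface term}
Let $t$ be good, and put $f=\tilde w-k$. This function is continuous and vanishes on $S$. Hence $\chi f\in H^1(\om)$ and $\nabla(\chi f)=\chi\nabla f$. It follows that
\begin{equation}\label{null}
\int\chi\Div(fY)=0\qquad\text{for }Y=X,\ Y=\bb\text{ and all }Y\in\bV .
\end{equation}
We claim that also $\int\nabla u\cdot\nabla f=0$. We may assume that $t\in(0,T)$ is a point at which $\chi:[0,T]\to H^1(\om)'$ is differentiable, with derivative given by \eqref{transport}. Let $f'$ be the positive or negative part of $\chi f$ or of $(1-\chi)f$, all taken at time $t$. Since $0\le\chi\le1$, the function $t'\mapsto\int\chi(t')f'$ has an extremum at $t'=t$. So its derivative vanishes there. Summing over the four parts gives $\int(\chi\bv-\nabla u)\cdot\nabla f=0$, and the claim follows from \eqref{null}.

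We can therefore replace $k$ by $\tilde w$ in $I_0$. Completing the squares gives
\begin{equation}\label{I0id}
I_0=-\tfrac12\cD+\Big[\cB_\chi(z)-\int\nabla\tilde w\cdot\nabla z\Big]+\int\chi\be\cdot\nabla z+C\sE .
\end{equation}
By \eqref{mean} and \eqref{null}, $\|z\|_{H^1}\lesssim\|\nabla z\|+\delta$. Now \eqref{resid} and Young's inequality yield
\begin{equation}\label{I0}
I_0\le-\tfrac14\cD+C_1\|\be\|^2+C\delta^2L .
\end{equation}
By \eqref{bad}, this holds at bad times too.

\subsubsection{The forcing terms}
For $\bphi\in\bV$ put $|\bphi|_\tau=|\nu_1-\nu_2|\,\|D\bphi\|_{L^2(\{\sigma\le\tau\})}$. We claim that, at good and bad times,
\begin{gather}
\|\nabla(u-\bar w)\|\lesssim\cD^{1/2}+\tau^{1/2},\qquad\|(\nu-\bar\nu)D\bphi\|\lesssim\cD^{1/2}\|\nabla\bphi\|+|\bphi|_\tau,\label{F1}\\
|\cF(\bphi)|\lesssim(\cD^{1/2}+\|\be\|+\tau)\|\nabla\bphi\|+\tau^{1/2}|\bphi|_\tau .\label{F2}
\end{gather}
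At bad times these bounds follow from \eqref{conseq}, since $\cD=1+\|\nabla u\|^2+\|\nabla w\|^2$. Let $t$ be good. Then $\chi=\bar\chi$ on $\{\sigma>\tau\}$, and \eqref{F1} follows from this and \eqref{wdiff}. By \eqref{conseq}, the viscous term of $\cF$ is $O(\tau^{1/2}|\bphi|_\tau)$. By \eqref{null}, and because $\bar w=k$ on $\Gamma$,
\[
\int(\chi\nabla w-\bar\chi\nabla\bar w)\cdot\bphi=\int\chi\nabla z\cdot\bphi+\int(\chi-\bar\chi)\nabla k\cdot\bphi .
\]
By \eqref{stripH1}, this is $O((\cD^{1/2}+\tau)\|\nabla\bphi\|)$. For the last term of $\cF$, write
\[
\bM-\bar\bM=\rho\be-(\rho_1-\rho_2)\nabla(u-\tilde w)+(\rho-\bar\rho)\bar\bv-(\rho_1-\rho_2)\nabla(\tilde w-\bar w).
\]
The first two summands contribute at most $C(\|\be\|+\cD^{1/2})\|\nabla\bar\bv\|_4\|\bphi\|_4$. The third summand and the term $(\rho-\bar\rho)\partial_t\bar\bv$ contribute $O(\tau\|\nabla\bphi\|)$, by \eqref{stripH1}. So does the fourth, by \eqref{wdiff}. This proves \eqref{F2}.

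\subsubsection{The two fluid terms}
Take $\bphi=\be$ in \eqref{F2}, and use $\|\be\|^2\lesssim\delta$ and $\tau\lesssim\delta L$. We obtain, with some $c_1>0$,
\begin{equation}\label{I1}
I_1\le-c_1\|\nabla\be\|^2+C\cD+C\delta L .
\end{equation}
Next put $P=(\|\be\|\|\nabla\bpsi\|)^{1/2}$. Lemma \ref{lem:stokes} and \eqref{boot} give
\begin{equation}\label{P}
\|\nabla\bpsi\|+\|\nabla\bpsi\|_{L^{3,\infty}}+\tau^{-1/2}|\bpsi|_\tau\lesssim P,\qquad P\lesssim\|\be\|,\qquad P\lesssim\delta^{1/2}\|\be\|^{1/2}\lesssim\delta^{3/4}.
\end{equation}
We split $\bM$ into $\rho\be-(\rho_1-\rho_2)\nabla(u-\bar w)$ and $\rho\bar\bv-(\rho_1-\rho_2)\nabla\bar w$. The second field is bounded in $L^8$, and $\|\nabla\bpsi\|_{8/3}\lesssim P$. By \eqref{lorentz} and \eqref{F1},
\[
\Big|\int\be\cdot(\bM\cdot\nabla)\bpsi\Big|\lesssim(\|\be\|+\cD^{1/2}+\tau^{1/2})\|\nabla\be\|P+\|\be\|P .
\]
The other terms of $I_2$ are bounded by \eqref{F1}, \eqref{F2} and \eqref{P}. With $\rho_*=\min\{\rho_1,\rho_2\}$, we arrive at
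\[
I_2\le-\rho_*\|\be\|^2+C(\|\be\|+\cD^{1/2}+\tau^{1/2})\|\nabla\be\|P+C(\|\be\|+\cD^{1/2}+\tau)P .
\]
By the last bounds in \eqref{P},
\begin{align*}
(\|\be\|+\cD^{1/2})\|\nabla\be\|P&\lesssim\delta^{1/4}\big(\|\be\|^2+\cD+\delta\|\nabla\be\|^2\big),\\
\tau^{1/2}\|\nabla\be\|P&\lesssim\big(\delta\|\nabla\be\|^2\big)^{1/2}\big(\|\be\|^2\big)^{1/4}\big(\delta^2L\big)^{1/4},\\
(\|\be\|+\cD^{1/2}+\tau)P&\lesssim\big(\|\be\|^2+\cD+\delta^2L\big)^{1/2}\big(\|\be\|^2\big)^{1/4}\big(\delta^2\big)^{1/4}.
\end{align*}
Young's inequality shows that, for every $\eta>0$ and all $\delta\le\delta_*(\eta)$,
\begin{equation}\label{I2}
I_2\le-\tfrac12\rho_*\|\be\|^2+\eta\cD+\eta\delta\|\nabla\be\|^2+C_\eta\delta^2L .
\end{equation}
Choose $\kappa=\max\{1,2C_1/\rho_*\}$, and then $\eta$ with $\kappa\eta\le\min\{c_1,\frac18\}$. Combining \eqref{I0}, \eqref{I1} and \eqref{I2} gives
\[
I_1+\delta^{-1}(I_0+\kappa I_2)\le\Big(C-\frac1{8\delta}\Big)\cD+K\delta L .
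\]
For small $\delta_*$, the first term on the right is nonpositive. This proves Proposition \ref{prop:key}.\qed

\subsection{Conclusion}
Let $\hat\sE,\hat\sK,\hat\sW$ be the right-hand sides of the three inequalities in Proposition \ref{prop:evol}. They are absolutely continuous and nonnegative. By \eqref{EErr}, $\sE(0)\lesssim\Err(0)$, and clearly $\sK(0)+\sW(0)\lesssim\Err(0)^2$. Let $\delta_0>0$ satisfy $\delta_0^2\ge C_0\Err(0)$, where $C_0$ is a large constant. Put
\[
\delta(t)=\delta_0^{\exp(-2Kt)},\qquad\mathsf Q=\hat\sK+\delta^{-1}(\hat\sE+\kappa\hat\sW).
\]
Then $\delta'=2K\delta\log(1/\delta)$. Assume that $\delta_0$ is so small that $\delta(T)$ is much smaller than $\delta_*$ and $\eps_0$. Then $\mathsf Q(0)\le\delta_0/2$ and $\|\chi(0)-\bar\chi(0)\|_1\le\eps_0/2$.

Let $[0,t_*]$ be the largest interval on which $\mathsf Q\le\delta$ and $\|\chi-\bar\chi\|_1\le\eps_0$. Condition \eqref{boot} holds a.e.\ on it. As $\delta'\ge0$, Proposition \ref{prop:key} gives $\mathsf Q'\le\delta'/2$. Hence $\mathsf Q\le\delta/2$ on $[0,t_*]$. By \eqref{L1} and continuity, also $\|\chi-\bar\chi\|_1\le C\delta\le\eps_0/2$ there. Thus $t_*=T$. By \eqref{EErr} and \eqref{L1},
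\[
\Err(t)\lesssim\delta(t)^{1/2}\qquad\text{for a.e.\ }t .
\]
Letting $\delta_0^2\downarrow C_0\Err(0)$ proves \eqref{stab} for small $\Err(0)$. For the remaining values $\Err(0)\le1$, it follows from the bound on the total energy.

If $\Err(0)=0$, then $\chi=\bar\chi$, $\bv=\bar\bv$ and $\sE=0$. Hence $\fe=0$, which identifies $\lambda$ and $g$, and Lemma \ref{lem:density}(1) identifies $M$. Equation \eqref{transport} gives $\nabla u=\nabla\bar w$. Identity \eqref{I0id} now holds at a.e.\ time with $\tilde w=\bar w$, and by \eqref{strongw} it reads $I_0=-\frac12\|\nabla(w-\bar w)\|^2$. Since $\int_0^tI_0\ge0$, we get $\nabla w=\nabla\bar w$. Then \eqref{mean}, applied with $f=w-\bar w$, gives $w=\bar w$.

Finally, suppose that several charts are needed. Cover $[0,T]$ by finitely many overlapping intervals, each with one chart. At almost every time, a weak solution can be restarted as a weak solution, because \eqref{compat} implies $\cE(t)\ge E[\chi(t)]$. The quantity $\Err$ does not depend on the chart. So the result follows by iteration over the intervals, with $\vartheta$ the product of the exponents.\qed

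\section{Proof of Theorem \ref{thm2}}\label{sec6}

We show that every sequence $\eps\to0$ has a subsequence that converges, in the stated senses, to a weak solution with $\Err(0)=0$. Theorem \ref{thm1} then identifies the limit, and the whole family converges. The compactness argument follows \cite{Chen,AL}. We include it because our potential is singular and because we need \eqref{en1} and \eqref{en2} separately.

\subsection{Step 1. Compactness}
Since $\partial_t\varphi_\eps\in L^2(0,T;H^1(\om)')$ and $w_\eps\in L^2(0,T;H^1)$, the chain rule for semiconvex functionals applies to $E_\eps$; see \cite{A09}. It gives
\begin{equation}\label{CHid}
E_\eps(t_2)+\int_{t_1}^{t_2}\|\nabla w_\eps\|^2\dd t=E_\eps(t_1)+\int_{t_1}^{t_2}\!\!\int\varphi_\eps\bv_\eps\cdot\nabla w_\eps\dd t .
\end{equation}
Subtracting this from the total energy inequality gives the analogue of \eqref{en2}. The total energy inequality also bounds $E_\eps$ and $\|\bv_\eps\|$ uniformly, and it bounds $\nabla\bv_\eps$ and $\nabla w_\eps$ in $L^2(\om\times(0,T))$.

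Put $J(z)=\int_0^z\sqrt{2F}$. Then $|\nabla J(\varphi_\eps)|\le e_\eps$, and
\[
|z-J(z)|\le C\dist(z,\{0,1\})\le C\sqrt{F(z)} .
\]
Thus $\varphi_\eps(t)$ lies within distance $C\sqrt\eps$ in $L^2$ of a bounded subset of $BV\cap L^\infty$. Moreover, $\partial_t\varphi_\eps$ is bounded in $L^2(0,T;H^1(\om)')$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];L^2)$ to some $\chi$ with values in $\{0,1\}$ and $\chi(0)=\bar\chi(0)$.

Multiplying the equation for $w_\eps$ by $Y\cdot\nabla\varphi_\eps$, with $Y$ tangential, gives
\begin{equation}\label{GTeps}
\int(e_\eps\Id-\eps\nabla\varphi_\eps\otimes\nabla\varphi_\eps):\nabla Y=\int\varphi_\eps\Div(w_\eps Y).
\end{equation}
By conservation of mass, $\chi(t)$ is never constant in space. By compactness of $[0,T]$, there are finitely many fields $Y_j\in C_c^\infty(\om;\R^d)$ such that $\max_j\int\varphi_\eps(t)\Div Y_j\ge1$ for all $t$ and all small $\eps$. So \eqref{GTeps} bounds the mean of $w_\eps$ by $C(1+\|\nabla w_\eps\|)$. After passing to a further subsequence, $w_\eps\rightharpoonup w$ in $L^2(0,T;H^1)$ and $\bv_\eps\rightharpoonup\bv$ in $L^2(0,T;\bV)$.

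Let $\mathbf P$ be the Leray projection. The fields $\mathbf P(\rho(\varphi_\eps)\bv_\eps)$ are bounded in $L^\infty(0,T;\mathbf L^2_\sigma)$. Their time derivatives are bounded in $L^2$ with values in the dual of the $H^3$-closure of $\mathbf C^\infty_{c,\sigma}$. Hence they converge in $C([0,T];\bV')$, and the limit is $\mathbf P(\rho\bv)$. Pairing with $\bv_\eps$ shows that $\int_0^T\!\int\rho(\varphi_\eps)|\bv_\eps|^2\to\int_0^T\!\int\rho|\bv|^2$. Therefore $\bv_\eps\to\bv$ in $L^2(\om\times(0,T))$. The operator $\mathbf P\rho(t)$ is uniformly coercive on $\mathbf L^2_\sigma$ and strongly continuous in $t$. It follows that $\bv\in C_w([0,T];\mathbf L^2_\sigma)$ and $\bv(0)=\bar\bv(0)$. These convergences yield \eqref{transport} and \eqref{momentum} with $u=w$.

\subsection{Step 2. The limit is a weak solution}
Since $E_\eps$ is uniformly bounded, along a subsequence
\[
e_\eps\dd x\dd t\rightharpoonup\lambda_t\dd t,\qquad\eps\nabla\varphi_\eps\otimes\nabla\varphi_\eps\dd x\dd t\rightharpoonup M_t\lambda_t\dd t,
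\]
as measures on $\oom\times[0,T]$, with $M_t\ge0$. Lower semicontinuity gives $|\nabla\chi(t)|\le\lambda_t$, and \eqref{GTeps} gives \eqref{GT}.

For any $\Lambda>0$, the set of times with $\|w_\eps\|_{H^1}>\Lambda$ has measure at most $C\Lambda^{-2}$. On the remaining times, $\int(\eps|\nabla\varphi_\eps|^2-e_\eps)_+$ tends to zero uniformly, by Lemma \ref{lem:disc}. Hence this quantity tends to zero in $L^1(0,T)$, and $\tr M_t\le1$.

Finally, write \eqref{CHid} and the inequality for the kinetic energy in integrated form, against nonnegative test functions in $C_c^1([0,T))$. The coupling terms converge, because $\varphi_\eps\bv_\eps$ converges strongly in $L^2$. The dissipation terms are lower semicontinuous. We obtain \eqref{en1} and \eqref{en2} with $\cE(0)=E[\bar\chi(0)]$. Thus the limit is a weak solution, with $g$ arbitrary since $\cos\gamma=0$, and $\Err(0)=0$.\qed

\appendix
\section{The discrepancy for singular potentials}\label{appA}

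For regular potentials the following statement is due to Chen \cite{Chen}. We use his blow-up strategy, which simplifies for $d\le3$.

\begin{lemma}\label{lem:disc}
Assume \textup{(\textbf{M1})}, and let $\eps\to0$ along a sequence. Let $\varphi_\eps\in H^2(\om)$ satisfy $\partial_\bN\varphi_\eps=0$ on $\pom$ and $-\eps\Delta\varphi_\eps+\eps^{-1}F'(\varphi_\eps)=w_\eps$. If $E_\eps+\|w_\eps\|_{H^1}$ is bounded, then
\[
\int\Big(\frac\eps2|\nabla\varphi_\eps|^2-\frac1\eps F(\varphi_\eps)\Big)_+\to0 .
\]
\end{lemma}

\begin{proof}
The function $\phi_\eps(x)=\varphi_\eps(\eps x)$ solves $-\Delta\phi_\eps+F'(\phi_\eps)=f_\eps$ in $\eps^{-1}\om$, where
\[
\|f_\eps\|_{L^6}=\eps^{1-d/6}\|w_\eps\|_6\to0 .
\]
Test the equation with $\min\{F'(\phi_\eps),j\}^51_{\{\phi_\eps>1\}}$, which is a nondecreasing Lipschitz function of $\phi_\eps$, and let $j\to\infty$. Arguing in the same way on $\{\phi_\eps<0\}$, we find
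\[
\|F'(\phi_\eps)1_{\{\phi_\eps\notin[0,1]\}}\|_{L^6}\le2\|f_\eps\|_{L^6}\to0 .
\]
By local $W^{2,6}$ estimates for the Neumann problem, $\phi_\eps$ is bounded in $C^{1,1/2}$, uniformly up to the boundary. So every sequence of translates has a subsequence converging locally in $C^1$. The limit $\phi$ takes values in $[0,1]$ and solves $\Delta\phi=F'(\phi)$, either in $\R^d$ or in a half-space with the Neumann condition. In the second case we extend it by even reflection. Modica's inequality \cite{Mod} states that a bounded entire solution with $F\ge0$ satisfies $\frac12|\nabla\phi|^2\le F(\phi)$. Consequently
\[
\sup\big(\tfrac12|\nabla\phi_\eps|^2-F(\phi_\eps)\big)_+\to0 .
\]
For small $\eta>0$, the set $A_\eta=\{\eta\le\varphi_\eps\le1-\eta\}$ has measure at most $C_\eta\eps$. Its contribution to the integral therefore tends to zero.

Let $\zeta$ be the continuous function with $\zeta(z)=z$ for $z\le\eta$, $\zeta(z)=z-1$ for $z\ge1-\eta$, and $\zeta$ affine in between. We have $|\zeta|\le C\sqrt F$. Also $F'\zeta\ge-C\eta F$, because $F'\zeta\ge0$ outside a fixed compact subinterval of $(0,1)$. Testing the equation with $\zeta(\varphi_\eps)$ gives
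\[
\int_{\om\setminus A_\eta}\eps|\nabla\varphi_\eps|^2\le C\eta E_\eps+C\|w_\eps\|(\eps E_\eps)^{1/2}.
\]
Letting first $\eps\to0$ and then $\eta\to0$ completes the proof.
\end{proof}

\end{document}
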